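\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\age}{\mathrm{age}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\title{A short proof of the representation theorem\\
for ideals of relational structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The finite restrictions of a relational structure, taken up to isomorphism,
form its \emph{age}, which is an ideal for embeddability. Delhomm\'e, Pouzet,
S\'agi and Sauer proved that three conditions on a signature are equivalent:
every ideal is an age; only finitely many relations are non-unary; the space of
ideals is compact. We give a short proof, which rests on one application of the
compactness theorem of first-order logic and on Cantor's inequality
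$\kappa<2^\kappa$. We also give a direct proof of their negative answer to a
question of Cusin and Pabion. It needs only one binary relation, instead of a
ternary one, and it applies to every uncountable bound on the size of the
structures. This settles two questions left open in their paper.
\end{abstract}

\section{Introduction and basic notions}

Write $\N^*$ for the set of positive integers and $\mathfrak P(X)$ for the power
set of $X$. Fix a \emph{signature} $\mu=(\mu_i;i\in I)$, that is, a family of
positive integers. A \emph{structure} $\mathfrak A=(A;(\mathsf R_i)_{i\in I})$
consists of a set $A$, possibly empty, and of relations
$\mathsf R_i\subseteq A^{\mu_i}$. Its restriction to $X\subseteq A$ is denoted
by $\mathfrak A_{\restriction X}$. An \emph{embedding} is an isomorphism onto a
restriction. Embeddability, written $\leq$, quasi-orders the class
$\Omega^*_\mu$ of isomorphism types of structures, and orders the set
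$\Omega_\mu$ of types of finite structures. We often identify a structure with
its type. Throughout, we put
\[
K:=\mu^{-1}[\N^*\setminus\{1\}]=\{i\in I:\mu_i\geq 2\}.
\]
The \emph{colour} of a point $x$ of a structure is the set
$\{i\in I\setminus K:\mathsf R_i(x)\}$. It records all the unary relations at
$x$.

An \emph{ideal} of $\Omega_\mu$, or of $\Omega^*_\mu$, is a non-empty set of
types which is downward closed and up-directed. The \emph{age} of $\mathfrak A$
is the ideal $\age(\mathfrak A):=\{\mathfrak s\in\Omega_\mu:\mathfrak
s\leq\mathfrak A\}$, and an ideal of $\Omega_\mu$ is \emph{representable} when it
is an age. We give $\mathfrak P(\Omega_\mu)$ the product topology, which is
compact and Hausdorff, and denote by $\mathscr J(\Omega_\mu)$ the subspace of
ideals. Thus a set $\mathcal X\subseteq\Omega_\mu$ lies in the closure of a
family of sets when, on each finite subset of $\Omega_\mu$, it agrees with some
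member of the family.

Countable ideals are representable, by a theorem of Fra\"{\i}ss\'e
\cite{fraisse}. Hodges asked for an ideal which is not
\cite[Chapter~7, Exercise~17, p.~332]{hodges}. An example made of finite metric
subspaces of the real line, found with Delhomm\'e, appears in the work of Pouzet
and Sobrani \cite{ps}. Delhomm\'e, Pouzet, S\'agi and Sauer then determined the
signatures in which such examples exist \cite[Theorem~1]{dpss}.

\begin{theorem}\label{thm:one}
For every signature $\mu$, these three conditions are equivalent.
\begin{enumerate}[(i)]
\item All ideals of $\Omega_\mu$ are representable.
\item $K$ is finite.
\item The space $\mathscr J(\Omega_\mu)$ is compact.
\end{enumerate}
\end{theorem}

Our first aim is to simplify the proof in \cite{dpss}, the only one we know of.
There, (ii)$\Leftrightarrow$(iii) comes from a compactness criterion for spaces
of ideals \cite{bpz} and a count of minimal upper bounds. The implication
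(ii)$\Rightarrow$(i) is a separate argument with an ultraproduct. For
(i)$\Rightarrow$(ii), the metric example is coded by countably many binary
relations and then transported to the signature $\mu$.

We show instead that, for finite $K$, \emph{the ages form a closed set}. As
every ideal is a limit of ages, this gives (i) and (iii) together. For infinite
$K$, we define an ideal directly in the signature $\mu$. It has at least
$2^{|K|}$ one-point members, while a representation could have at most $|K|$
points. Neither the criterion of \cite{bpz} nor metric spaces are needed.

Some of the ingredients come from the earlier work. Discarding the points of a
limit structure which have no proper colour is a step of the ultraproduct proof
in \cite{dpss}. The idea of forcing a representation to be too small for its age
underlies the example in \cite{ps}. Joining two structures by fresh edge labels
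is taken from the construction with ``ashes'' in \cite{dpss}. That construction
requires uncountably many relations; we avoid this by letting the one-point
structures supply the large number of types.

Our second aim concerns ideals of infinite structures. Given $\mathfrak A$ and
an ideal $\mathcal J$ of subsets of $A$, let $\age_{\mathcal J}(\mathfrak A)$ be
the set of types of the $\mathfrak A_{\restriction X}$ with $X\in\mathcal J$.
The ideals of $\Omega^*_\mu$ of this form are called \emph{representable}. An
ideal is \emph{$\kappa$-bounded} if the cardinalities of its members are exactly
the cardinals below $\kappa$. Cusin and Pabion \cite{cp} asked whether all ideals
are representable when there is just one relation. Theorem~2 of \cite{dpss} gives
an $\aleph_1$-bounded counterexample with one ternary relation. Its authors leave
open whether a binary relation suffices, and whether $\aleph_1$ can be replaced
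by any uncountable cardinal. The next result contains their theorem and answers
both questions.

\begin{theorem}\label{thm:two}
If $K\neq\emptyset$, then for every uncountable cardinal $\kappa$ there is a
non-representable $\kappa$-bounded ideal of $\Omega^*_\mu$. If $K=\emptyset$,
then all ideals of $\Omega^*_\mu$ are representable.
\end{theorem}

No result of the papers quoted above is used in the proofs. We do use the
compactness theorem: in a language of any cardinality, a set of first-order
sentences has a model provided each of its finite subsets has one.

\section{Limits of ages and a non-representable ideal}

\subsection{Finitely many non-unary relations}

\begin{lemma}\label{lem:closed}
If $K$ is finite, the set of ages is closed in $\mathfrak P(\Omega_\mu)$.
\end{lemma}

\begin{proof}
Let $L$ be the first-order language with the symbols $\mathsf R_i$ for $i\in K$
and a unary symbol $P_c$ for each $c\subseteq I\setminus K$. A structure of
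signature $\mu$ is the same thing as an $L$-structure in which every point
satisfies exactly one $P_c$, where $c$ is the colour of the point.

For $\mathfrak s\in\Omega_\mu$, with points $a_1,\dots,a_n$ of colours
$c_1,\dots,c_n$, put
\[
\sigma_{\mathfrak s}:=\exists x_1\dots\exists x_n\,
\bigl(P_{c_1}(x_1)\wedge\dots\wedge P_{c_n}(x_n)\wedge
\delta(x_1,\dots,x_n)\bigr).
\]
Here $\delta$ is the conjunction of the atomic and negated atomic formulas in
$=$ and the $\mathsf R_i$, $i\in K$, which hold of $(a_1,\dots,a_n)$. This
conjunction is finite because $K$ is finite. A structure of signature $\mu$
satisfies $\sigma_{\mathfrak s}$ if and only if $\mathfrak s$ embeds into it.
Moreover, adding or deleting points which satisfy no $P_c$ never changes the
truth value of $\sigma_{\mathfrak s}$. (In particular, it does not matter whether
empty models are allowed.)

Let $\mathcal X$ be in the closure of the set of ages, and consider the theory
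\[
\{\sigma_{\mathfrak s}:\mathfrak s\in\mathcal X\}\ \cup\
\{\neg\sigma_{\mathfrak s}:\mathfrak s\in\Omega_\mu\setminus\mathcal X\}\ \cup\
\{\neg\exists x\,(P_c(x)\wedge P_d(x)):c\neq d\}.
\]
A finite part of it mentions finitely many types $\mathfrak s$, and it holds in
any structure whose age agrees with $\mathcal X$ on these types. By compactness,
the theory has a model. Delete from this model the points which satisfy no $P_c$.
What remains is a model in which every point satisfies exactly one $P_c$, that
is, a structure of signature $\mu$ with age $\mathcal X$.
\end{proof}

\subsection{Infinitely many non-unary relations}

For points $x,y$ of a structure, not necessarily distinct, put
\[
t(x,y):=\{i\in K:\mathsf R_i(x,y,\dots,y)\}.
\]
Call the structure \emph{labelled} if $t$ maps the ordered pairs of distinct
points injectively to singletons. When $x\neq y$ and $t(x,y)=\{i\}$, we call $i$
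the \emph{label} of $(x,y)$. Nothing is required of the sets $t(x,x)$.

\begin{lemma}\label{lem:labelled}
If $K$ is infinite, the finite labelled structures form a non-representable
ideal $\mathcal A$ of $\Omega_\mu$.
\end{lemma}

\begin{proof}
Clearly $\mathcal A$ is non-empty and downward closed. Two members of
$\mathcal A$ use only finitely many labels. Form their disjoint union. For each
ordered pair $(x,y)$ with one point in each part, in turn, choose a label
$i\in K$ not yet used and add $(x,y,\dots,y)$ to $\mathsf R_i$. Both parts are
unchanged, since $\mu_i\geq2$. It remains to handle a label which the two parts
have in common.

For this we must allow labels to be repeated, so we weaken the injectivity in the
definition as follows, and take this as the meaning of \emph{labelled} from now
on: \emph{$t(x,y)$ is a singleton whenever $x\neq y$, and for each $x$ the map
$y\mapsto t(x,y)$ is injective on the points $y\neq x$.} With this definition
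$\mathcal A$ is still non-empty and downward closed. The structure just built is
labelled, because each new label is used once, and the old labels at a point $x$
all come from the part containing $x$. So $\mathcal A$ is an ideal.

Suppose that $\age(\mathfrak A)=\mathcal A$. Being labelled is a condition on
three points at a time, so $\mathfrak A$ is labelled. Fixing $x\in A$, we get an
injection of $A\setminus\{x\}$ into $K$, whence $|A|\leq|K|$. But every
one-point structure is labelled, so $x\mapsto t(x,x)$ maps $A$ onto
$\mathfrak P(K)$. This contradicts Cantor's theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:one}}\label{sec:one}

Suppose that $K$ is finite, and let $\mathscr G$ be the set of ages. Every ideal
$\mathcal A$ is in the closure of $\mathscr G$. Indeed, given a finite
$F\subseteq\Omega_\mu$, take an upper bound $\mathfrak s\in\mathcal A$ of
$\mathcal A\cap F$; then $\age(\mathfrak s)\cap F=\mathcal A\cap F$. By
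Lemma~\ref{lem:closed},
\[
\mathscr G\subseteq\mathscr J(\Omega_\mu)\subseteq\overline{\mathscr G}
=\mathscr G.
\]
So the ideals are exactly the ages, and they form a closed subset of a compact
space. This proves (i) and (iii).

Suppose that $K$ is infinite. Then (i) fails by Lemma~\ref{lem:labelled}. Let
$\mathfrak a$ be the structure on $\{0\}$ with all relations empty, and
$\mathfrak b$ the structure on $\{1\}$ with all relations full. For $i\in K$,
obtain $\mathfrak c_i$ from their disjoint union by adding $(0,1,\dots,1)$ to
$\mathsf R_i$. The $\mathfrak c_i$ are pairwise non-isomorphic, and
$\age(\mathfrak c_i)=\{\emptyset,\mathfrak a,\mathfrak b,\mathfrak c_i\}$. Hence
$\{\emptyset,\mathfrak a,\mathfrak b\}$ is in the closure of
$\mathscr J(\Omega_\mu)$, although it is not up-directed. So
$\mathscr J(\Omega_\mu)$ is not closed, and (iii) fails. \qed

\section{Proof of Theorem \ref{thm:two}}

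Suppose first that $K\neq\emptyset$, and fix $i\in K$. Identify a directed graph
$(A;E)$, loops allowed, with the structure in which
$\mathsf R_i(x_1,\dots,x_{\mu_i})$ means $E(x_1,x_2)$ and the other relations are
empty. This identification respects restrictions and embeddings. For $x\neq y$,
call $(x,y)$ an \emph{arc} if $E(x,y)$ holds and $E(y,x)$ does not, and call
$\{x,y\}$ a \emph{link} if both hold.

A \emph{line} is a copy of the directed graph on $\Z$ with the arcs $(n,n+1)$, no
links, and an arbitrary set of loops. Isomorphisms between such graphs on $\Z$
are translations, so the $2^{\aleph_0}$ sets of loops give uncountably many
non-isomorphic lines.

To form a \emph{bundle}, take the disjoint union of finitely many lines, its
\emph{strands}, and of fewer than $\kappa$ isolated points. Then add one link
between every two strands, in such a way that no point lies on two links. Let
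$\mathcal C$ be the set of types of the structures which embed into a bundle.

\medskip\noindent{\bf Claim 1.} $\mathcal C$ is a $\kappa$-bounded ideal.

\smallskip\noindent{\bf Proof of Claim 1.} Given two bundles, take their disjoint
union and link each strand of the first to each strand of the second, always
using points not yet on a link. This is possible because strands are infinite and
there are finitely many links. Both bundles embed into the resulting bundle, so
$\mathcal C$ is an ideal. Bundles have size less than $\kappa$, as $\kappa$ is
uncountable, and the isolated points provide members of every such size.

\medskip\noindent{\bf Claim 2.} $\mathcal C$ is not representable.

\smallskip\noindent{\bf Proof of Claim 2.} An embedding of a line into a bundle
sends arcs to arcs, so its image is a whole strand. Suppose that
$\mathcal C=\age_{\mathcal J}(\mathfrak A)$, and choose sets
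$X_\alpha\in\mathcal J$, for $\alpha<\omega_1$, which induce pairwise
non-isomorphic lines. For $\alpha\neq\beta$, the restriction of $\mathfrak A$ to
$X_\alpha\cup X_\beta\in\mathcal J$ embeds into a bundle. The images of
$X_\alpha$ and $X_\beta$ are strands, and they are distinct since they are not
isomorphic. Hence $X_\alpha$ and $X_\beta$ are disjoint and joined by a link.

As $X_0$ is countable, some $x\in X_0$ is linked to points of two different sets
$X_\alpha$ and $X_\beta$, with $\alpha,\beta\neq0$. Then $x$ lies on two links in
the restriction to $X_0\cup X_\alpha\cup X_\beta\in\mathcal J$. This restriction
embeds into no bundle, a contradiction.

\medskip
Suppose now that $K=\emptyset$, and let $\mathcal C$ be an ideal of
$\Omega^*_\mu$. For $\mathfrak s\in\mathcal C$, let $n_{\mathfrak s}(c)$ be the
cardinal number of points of colour $c$ in $\mathfrak s$, and put
\[
X_{\mathfrak s}:=\{(c,\alpha):c\subseteq I,\ \alpha<n_{\mathfrak s}(c)\}.
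\]
Let $\mathfrak A$ be the structure on the union of these sets in which
$(c,\alpha)$ has colour $c$. Then $\mathfrak A_{\restriction X_{\mathfrak s}}$
has type $\mathfrak s$, and $\mathfrak s\leq\mathfrak s'$ implies
$X_{\mathfrak s}\subseteq X_{\mathfrak s'}$. So the sets contained in some
$X_{\mathfrak s}$ form an ideal $\mathcal J$, and
$\age_{\mathcal J}(\mathfrak A)=\mathcal C$. \qed

\section{Conclusion}

In Lemma~\ref{lem:closed}, the finiteness of $K$ serves only to make
$\sigma_{\mathfrak s}$ a first-order sentence. The argument therefore does not
settle Problem~2 of \cite{dpss}, which asks whether an ideal must be
representable when its subideals form a compact space. By the reasoning of
Section~\ref{sec:one}, a positive answer to the following would settle it.

\begin{problem}
Suppose that the ideals contained in an ideal $\mathcal A$ of $\Omega_\mu$ form a
compact space. Must the ages contained in $\mathcal A$ form a closed set?
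\end{problem}

\begin{thebibliography}{9}

\bibitem{bpz} M.~Bekkali, M.~Pouzet and D.~Zhani, Incidence structures and
Stone--Priestley duality, \emph{Ann. Math. Artif. Intell.} 49 (2007), 27--38.

\bibitem{cp} R.~Cusin and J.~F.~Pabion, Une g\'en\'eralisation de l'\^age des
relations, \emph{C. R. Acad. Sci. Paris S\'er. A--B} 270 (1970), A17--A20.

\bibitem{dpss} C.~Delhomm\'e, M.~Pouzet, G.~S\'agi and N.~Sauer, Representation
of ideals of relational structures, \emph{Discrete Math.} 309 (2009),
1374--1384; arXiv:math/0607725. Statement numbers refer to the arXiv version.

\bibitem{fraisse} R.~Fra\"{\i}ss\'e, \emph{Theory of Relations}, revised edition,
North-Holland, Amsterdam, 2000.

\bibitem{hodges} W.~Hodges, \emph{Model Theory}, Cambridge University Press,
Cambridge, 1993.

\bibitem{ps} M.~Pouzet and M.~Sobrani, Sandwiches of ages, \emph{Ann. Pure Appl.
Logic} 108 (2001), 295--326.

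\end{thebibliography}

\end{document}
```

**Correction to Subsection 2.2.** The definition of "labelled" given before Lemma 2 is too strong, because two members may share a label; the proof changes the definition midway for this reason. The following text replaces that whole subsection. Nothing else in the paper changes.

```latex
\subsection{Infinitely many non-unary relations}

For points $x,y$ of a structure, not necessarily distinct, put
\[
t(x,y):=\{i\in K:\mathsf R_i(x,y,\dots,y)\}.
\]
Call the structure \emph{labelled} if, for each point $x$, the sets $t(x,y)$ with
$y\neq x$ are pairwise distinct singletons. When $x\neq y$ and $t(x,y)=\{i\}$, we
call $i$ the \emph{label} of $(x,y)$. Nothing is required of the sets $t(x,x)$.

\begin{lemma}\label{lem:labelled}
If $K$ is infinite, the finite labelled structures form a non-representable
ideal $\mathcal A$ of $\Omega_\mu$.
\end{lemma}

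\begin{proof}
Clearly $\mathcal A$ is non-empty and downward closed. Take the disjoint union of
two of its members; only finitely many labels occur in it. For each ordered pair
$(x,y)$ with one point in each part, in turn, choose a label $i\in K$ not yet
used and add $(x,y,\dots,y)$ to $\mathsf R_i$. Both parts are unchanged, since
$\mu_i\geq2$, and the result is labelled. So $\mathcal A$ is an ideal.

Suppose that $\age(\mathfrak A)=\mathcal A$. Being labelled is a condition on
three points at a time, so $\mathfrak A$ is labelled. Fixing $x\in A$, we get an
injection of $A\setminus\{x\}$ into $K$, whence $|A|\leq|K|$. But every
one-point structure is labelled, so $y\mapsto t(y,y)$ maps $A$ onto
$\mathfrak P(K)$. This contradicts Cantor's theorem.
\end{proof}
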